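\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\e{\epsilon}
\def\tr{\mathrm{tr}}
\def\op{\mathrm{op}}
\def\HS{\mathrm{HS}}
\def\U{\mathrm{U}}

\title{Partial associativity and approximate unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers and Long proved that if a cancellative partial binary operation on a finite set is associative for a proportion $\e$ of all triples, then a dense part of its table agrees to within $1/b$ with multiplication between 1-separated subsets of a metric group. Their density is doubly exponentially small in $b$. We improve it to $\e^{O(b)}$. We then go beyond exponential bounds, obtaining density $\exp(-\e^{-O(k^2)}b^{1/k})$ for every $k$, and hence $\exp(-b^{o(1)})$ for fixed $\e$. In this second result the metric group is a finite-dimensional unitary group with the normalized Hilbert--Schmidt metric.
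\end{abstract}

\section{Introduction}

A standard step in additive combinatorics is to take a map that respects a positive proportion of additive quadruples and restrict it to a dense set on which it is a Freiman homomorphism of some prescribed order $b$ (see \cite[Section 7]{Gowers}). The usual argument costs a factor exponential in $b$, because Pl\"unnecke's inequality gives an exponential bound for the number of ways in which a relation of length $b$ can fail. This paper concerns the dependence on $b$ in a result of the same kind due to Gowers and Long \cite{GL}, in which there is no ambient group and no Pl\"unnecke inequality.

Let $\circ$ be a partial binary operation on a set $X$ of size $n$, cancellative on both sides. Call $(x,y,z)$ \emph{associative} if $x\circ(y\circ z)$ and $(x\circ y)\circ z$ are defined and equal. If there are $\e n^3$ associative triples, one might hope that a dense part of the table of $\circ$ comes from a group. This is false. Gowers and Long proposed as a counterexample the operation obtained by rounding products to a fine net in $\mathrm{SO}(3)$, and Green \cite{Green} confirmed that it is one.

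The correct conclusion involves a \emph{metric group}, meaning a group with a bi-invariant metric, which may take the value $\infty$. Call a set $r$-\emph{separated} if distinct points of it are at distance at least $r$, and use the same word for a map that sends distinct points to points at distance at least $r$. Gowers and Long found 1-separated maps $\phi,\psi,\omega$ from $X$ to a metric group such that $d(\phi(x)\psi(y),\omega(x\circ y))\le 1/b$ for at least $\e^{b^{26b}}n^2$ pairs $(x,y)$. Their group is a free group, with a metric defined by van Kampen diagrams.

We shall improve both the bound and the group. We always give the unitary group $\U(N)$ the bi-invariant metric
\[d(U,V)=\big(N^{-1}\tr\,(U-V)^*(U-V)\big)^{1/2}.\]
The following statement is a consequence of our main theorem.

\begin{theorem}\label{assoc}
There is an absolute constant $C$ with the following property. Let $0<\e\le1/2$, let $b\ge1$, and let $\circ$ be a cancellative partial binary operation on a set $X$ of size $n$ with at least $\e n^3$ associative triples. Then for every positive integer $k$ there are an integer $N$ and 1-separated maps $\phi,\psi,\omega:X\to\U(N)$ such that
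\[d(\phi(x)\psi(y),\omega(x\circ y))\le 1/b\]
for at least $\exp(-\e^{-Ck^2}b^{1/k})n^2$ pairs $(x,y)$. If any metric group is allowed in place of $\U(N)$, then one can also obtain at least $\e^{Cb}n^2$ pairs.
\end{theorem}

\subsection{Partial Latin squares, octahedra, and the main theorem}

Let $X,Y,Z$ be sets of size $n$, whose elements are called columns, rows and labels. A \emph{partial Latin square} is a set $H\subset X\times Y\times Z$ in which any two coordinates of a triple determine the third. Its \emph{density} is $|H|/n^2$. An \emph{octahedron} is a tuple $(x_1,x_2,y_1,y_2,x_1',x_2',y_1',y_2')$ such that for all $i,l\in\{1,2\}$ the cells $(x_i,y_l)$ and $(x_i',y_l')$ are filled and have the same label. There are at most $n^5$ octahedra. A table with $\e n^3$ associative triples has at least $\e^4n^5$ of them \cite[Lemma 1.8]{GL}, so it is enough to study partial Latin squares with many octahedra.

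\begin{definition}
A $b$-\emph{model} of a partial Latin square $H$ in a metric group $G$ is a triple of 1-separated maps $\phi:X\to G$, $\psi:Y\to G$, $\omega:Z\to G$ such that $d(\phi(x)\psi(y),\omega(z))\le1/b$ for every $(x,y,z)\in H$.
\end{definition}

Here is the main theorem of Gowers and Long \cite[Theorem 1.9]{GL}, stated in the range in which their estimates are carried out.

\begin{theorem}[Gowers and Long]\label{GLthm}
Let $0<\e<10^{-3}$ and let $b\ge100$ be an integer. A partial Latin square with at least $\e n^5$ octahedra has a subset of density at least $\e^{b^{25b}}$ with a $b$-model in some metric group.
\end{theorem}

Our main result is the following. By the remark above, it implies Theorem \ref{assoc}.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $0<\e\le1/2$, let $b\ge1$, and let $H$ be a partial Latin square with at least $\e n^5$ octahedra.
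\begin{enumerate}
\item[\rm(i)] $H$ has a subset of density at least $\e^{Cb}$ with a $b$-model in some metric group.
\item[\rm(ii)] For every positive integer $k$, $H$ has a subset of density at least
\[\exp(-\e^{-Ck^2}b^{1/k})\]
with a $b$-model in $\U(N)$ for some $N$.
\end{enumerate}
\end{theorem}

Part (i) removes one exponential from Theorem \ref{GLthm} and remains polynomial in $\e$. Part (ii) removes most of the other. Indeed, if $b\ge1/\e$ and we take $k=\lceil(\log b/\log(1/\e))^{1/3}\rceil$, then the density is at least
\[\exp\Big(-\exp\big(O\big((\log b)^{2/3}(\log(1/\e))^{1/3}\big)\big)\Big),\]
which is $\exp(-b^{o(1)})$ for fixed $\e$.

We know of no earlier improvement to Theorem \ref{GLthm}. Octahedra have since been counted in random Latin squares \cite{KSSS} and in Latin hypercubes \cite{Taranenko}. Closer to our subject, Hrushovski and Rodr\'iguez Fanlo \cite{HRF} constructed Lie models for metric approximate subgroups, and asked when the abstract group of Theorem \ref{GLthm} can be replaced by a Lie group. Part (ii) shows that a compact Lie group can always be used if its dimension is allowed to grow with $n$.

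\subsection{Where the unitary group comes from}

We use Theorem \ref{GLthm} once, for one fixed value of $b$. From it we obtain a metric group in which the relations hold up to error 1 and a ball of radius $r$ contains at most $K^r$ of the relevant points, where $K=\e^{-O(1)}$. The proof turns each van Kampen diagram into many others by multiplying at each interior vertex by an arbitrary element. The idea of comparing the resulting number of diagrams with the largest possible number is taken from \cite[Section 5]{GL}. This already gives part (i).

For part (ii) we attach to each column $a$ a matrix $T_a$, which counts the approximately consistent labellings of a grid of height $j$ with $a$ written on its bottom side. If a short product of such matrices corresponds to an approximate relation, then its grid can be cut along $j-1$ nested arches. This expresses the product as the image of a bounded vector under $j-1$ fixed operators with bounded Hilbert--Schmidt norms. The singular values of such a composition decay quickly, so these products form a set of very small metric entropy. By the pigeonhole principle we may assume that $T_aT_a^*$, $T_a^*T_a$ and many of the products $T_{a_1}T_{a_2}^*T_{a_3}T_{a_4}^*$ are almost constant, and the polar decomposition then produces the unitary matrices. The use of smoothing followed by the pigeonhole principle is in the spirit of the almost-periodicity arguments of Croot and Sisask \cite{CS} and Sanders \cite{Sanders}, although those arguments need an exact group structure.

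Throughout, implied constants are absolute and balls are closed. In a metric group we write $\|g\|=d(g,1)$. We use without comment the facts that $d(gh,g'h')\le d(g,g')+d(h,h')$, that inversion is an isometry, and that conjugate elements have the same norm.

\section{Reducing three maps to one}

In this section we show that it is enough to construct a map defined on columns. A \emph{4-cycle} in $H$ is a sequence of triples of $H$ of the form
\[(x_1,y,z),\quad(x_2,y,z'),\quad(x_3,y',z'),\quad(x_4,y',z),\]
where coincidences are allowed. Its \emph{columns} are $x_1,x_2,x_3,x_4$. In a group table they would satisfy $x_1x_2^{-1}x_3x_4^{-1}=1$. Two applications of the Cauchy--Schwarz inequality to the bipartite graph of pairs $(y,z)$ show that a partial Latin square of density $\alpha$ has at least $\alpha^4n^4$ 4-cycles.

The next lemma is a version of the classical device of fixing a row and a column of a Latin square to serve as an identity.

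\begin{lemma}\label{onemap}
Let $S\subset X$, let $u$ be a 1-separated map from $S$ to a metric group $G$, let $g\in G$ and let $\delta>0$. Suppose that at least $\delta n^4$ 4-cycles of $H$ have their columns in $S$ and satisfy
\[d\big(u(x_1)u(x_2)^{-1}u(x_3)u(x_4)^{-1},g\big)\le1/b.\]
Then $H$ has a subset of density at least $\delta$ with a $b$-model. If $G$ is a unitary group, then the model can be taken in a unitary group.
\end{lemma}

\begin{proof}
Choose $x_0$ and $y_0$ such that at least $\delta n^2$ of these 4-cycles have $x_2=x_0$ and $y'=y_0$. Such a 4-cycle is determined by its first triple $(x_1,y,z)$, so the first triples form a set $H'$ of density at least $\delta$. In these 4-cycles $y$ and $z'$ determine each other, as do $z'$ and $x_3$. So $x_3$ is an injective function $\hat y$ of $y$. Similarly, $x_4$ is an injective function $\hat z$ of $z$. On the columns, rows and labels used by $H'$, set
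\[\phi(x)=u(x),\qquad\psi(y)=u(x_0)^{-1}u(\hat y),\qquad\omega(z)=g\,u(\hat z).\]
These maps are 1-separated, and $d(\phi(x)\psi(y),\omega(z))\le1/b$ on $H'$.

It remains to extend the maps to the unused elements. In general we replace $G$ by $G\times\mathbb Z$ with the sum metric, and send them to distinct points $(1,i)$ with $i\ge1$. If $G=\U(N)$, we embed it isometrically in $\U(N(n+1))$ by $U\mapsto U\otimes I$. We then use the matrices $I\otimes R^i$ with $1\le i\le n$, where $R$ is the cyclic shift of order $n+1$. These are at distance $\sqrt2$ from each other and from every $U\otimes I$.
\end{proof}

\section{Obtaining a metric of exponential growth}

From now on $\e$ and $H$ are as in Theorem \ref{main}. The main result of this section is the following.

\begin{proposition}\label{growth}
There exist a number $K$ with $2\le K\le\e^{-O(1)}$, subsets $H_0\subset H$ and $S\subset X$, a metric group $G$, finite sets $A\subset P\subset G$ with $P=P^{-1}$, and a bijection $x\mapsto a_x$ from $S$ to $A$, with the following properties.
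\begin{enumerate}
\item[\rm(a)] $|A|\ge n/K$, $|P|\le K|A|$, and each $x\in S$ lies in at least $n/K$ triples of $H_0$.
\item[\rm(b)] Every 4-cycle of $H_0$ with columns in $S$ satisfies $\|a_{x_1}a_{x_2}^{-1}a_{x_3}a_{x_4}^{-1}\|\le1$.
\item[\rm(c)] Every element of $A^{-1}A$ is within distance 1 of $P$.
\item[\rm(d)] For every $r\ge1$, every ball of radius $r$ contains at most $K^r$ points of $P$.
\end{enumerate}
\end{proposition}

We begin with a metric Balog--Szemer\'edi--Gowers lemma. It is a variant of arguments in \cite{Tao} and \cite[Appendix A]{GL}. We shall use the following well-known fact \cite[Section 5]{FS}. If $0<c\le1/2$ and a bipartite graph with parts of size $n$ has at least $cn^2$ edges, then the parts have subsets $X_1$ and $Y_1$ of size at least $c^{O(1)}n$ such that each $x\in X_1$ is joined to each $y\in Y_1$ by at least $c^{O(1)}n^2$ walks of length 3.

\begin{lemma}\label{bsg}
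There exist $H_0\subset H$, $S\subset X$, a metric group $G_0$ and a 6000-separated map $x\mapsto s_x$ from $S$ to $G_0$, with image $A_0$, such that the following statements hold.
\begin{enumerate}
\item[\rm(i)] $|S|\ge\e^{O(1)}n$, and each $x\in S$ lies in at least $\e^{O(1)}n$ triples of $H_0$.
\item[\rm(ii)] Every 4-cycle of $H_0$ with columns in $S$ satisfies $\|s_{x_1}s_{x_2}^{-1}s_{x_3}s_{x_4}^{-1}\|\le4$.
\item[\rm(iii)] If $W=A_0\cup A_0^{-1}\cup\{1\}$, then every 300-separated subset of $W^5$ has size at most $\e^{-O(1)}n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{GLthm} with $b=6000$ and with $\e^{10}$ in place of $\e$, and rescale the metric. We may then regard $X,Y,Z$ as 6000-separated subsets of a metric group $G_0$, with $d(xy,z)\le1$ for all triples in some $H_0\subset H$ of density at least $\alpha=\e^{O(1)}$. Delete from $H_0$ all triples whose column lies in fewer than $\alpha n/2$ triples. The density is still at least $\alpha/2$.

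Apply the fact above to the graph of pairs $(x,y)$ that occur in $H_0$. For some $K_0\le\e^{-O(1)}$ we obtain sets $X_1,Y_1$ of size at least $n/K_0$, with at least $n^2/K_0$ walks $x,y',x',y$ for each $x\in X_1$ and $y\in Y_1$. If $z_1,z_2,z_3$ are the labels along such a walk, then $xy=(xy')(x'y')^{-1}(x'y)$ is within 3 of $z_1z_2^{-1}z_3$. Different walks from $x$ to $y$ have different triples of labels, and products at distance at least 7 give disjoint sets of triples. So a maximal 7-separated subset $\Gamma$ of $X_1Y_1$ has size at most $K_0n$. Choose $\pi:X_1\times Y_1\to\Gamma$ with $d(xy,\pi(x,y))\le7$. By separation, $\pi$ is injective in each variable.

Let $\kappa=1/(2K_0^5)$. Call $g\in G_0$ \emph{popular} if $d(g,yy'^{-1})\le14$ for at least $\kappa n$ pairs $(y,y')\in Y_1^2$. Given $g$, each member of such a pair determines the other. The identity is popular, and so is the inverse of a popular element.

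By Cauchy--Schwarz, the equation $\pi(x,y)=\pi(x',y')$ has at least $2\kappa n^3$ solutions, and each satisfies $d(x^{-1}x',yy'^{-1})\le14$. Fix $x_*$ such that at least $2\kappa n^2$ solutions have $x=x_*$. Each $x'$ occurs in at most $n$ of these, so the set $S$ of those $x'$ that occur in at least $\kappa n$ of them has size at least $\kappa n$. Put $s_x=x_*^{-1}x$ for $x\in S$. Then every element of $W$ is popular.

Statement (i) holds because every element of $X_1$ survived the deletion. For (ii), the columns of a 4-cycle are within 1 of $zy^{-1}$, $z'y^{-1}$, $z'y'^{-1}$ and $zy'^{-1}$ respectively. Hence $\|x_1x_2^{-1}x_3x_4^{-1}\|\le4$, and we conjugate by $x_*$.

For (iii), fix $x_0\in X_1$ and $y_6\in Y_1$, and let $g=g_1\cdots g_5$ with each $g_i\in W$. For $1\le i\le5$ choose a pair $(y_i,y_i')\in Y_1^2$ with $d(g_i,y_iy_i'^{-1})\le14$, and any $x_i\in X_1$. Then $x_0gy_6$ is within 70 of
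\[(x_0y_1)(x_1y_1')^{-1}(x_1y_2)(x_2y_2')^{-1}\cdots(x_5y_5')^{-1}(x_5y_6).\]
Applying $\pi$ to the eleven brackets gives an element of $\Gamma^{11}$ whose alternating product is within 147 of $x_0gy_6$. From this element and the $g_i$ we can recover $y_1,y_1',x_1,y_2,\dots,x_5$ in turn. So $g$ gives rise to at least $(\kappa n^2/K_0)^5$ elements of $\Gamma^{11}$, and points at distance at least 300 give disjoint sets of them. A 300-separated subset of $W^5$ therefore has size at most $(K_0n)^{11}/(\kappa n^2/K_0)^5\le\e^{-O(1)}n$.
\end{proof}

We now define $G$. Put $\rho=300$, and let $Q$ be a maximal $\rho$-separated subset of $W^4$ that contains $A_0$. Then $|Q|\le\e^{-O(1)}|A_0|$. Moreover,
\begin{equation}\label{local}
\text{a ball of radius $9\rho$ in $G_0$ contains at most $\e^{-O(1)}$ points of $Q$.}
\end{equation}
Indeed, if $Q'$ is the set of those points, then the $|A_0||Q'|$ products $aq$ with $a\in A_0$ and $q\in Q'$ lie in $W^5$. They are $\rho$-separated, since $6000-18\rho\ge\rho$, so Lemma \ref{bsg} applies.

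Let $P_0$ be the set of points of $Q$ within $\rho$ of $W^2$. Then $A_0\subset P_0$, and every element of $W^2$ is within $\rho$ of $P_0$. Let $G$ be the free group with a generator $\bar p$ for each $p\in P_0$. A \emph{relator} is a non-empty cyclically reduced word of length at most 4 whose value in $G_0$ has norm at most $\rho$. For $w\in G$, let $\|w\|$ be the least number of conjugates of relators with product $w$, or $\infty$ if there is no such product. Then $d(v,w)=\|v^{-1}w\|$ is a bi-invariant metric on $G$.

\begin{lemma}\label{count}
Let $p\in P_0$ and let $r$ be a positive integer. There are at most $\e^{-O(r)}$ elements $p'\in P_0$ with $d(\bar p,\bar p')\le r$.
\end{lemma}

\begin{proof}
Let $p'\ne p$ be such an element. By van Kampen's lemma \cite[Chapter V]{LS}, there is a connected plane graph, with edges directed and labelled by elements of $P_0$, that has at most $r$ bounded faces, each reading a relator, and whose unbounded face reads $\bar p\bar p'^{-1}$. Let $e$ and $e'$ be the two boundary edges, labelled $p$ and $p'$. They either join the same two vertices or are loops at the same vertex. Call the other vertices \emph{interior}.

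The \emph{shape} of the diagram is what remains when we forget the labels but remember the directions and the edges $e,e'$. There are at most $2r+1$ edges. Since there are at most $12^E$ rooted planar maps with $E$ edges \cite{Tutte}, there are $2^{O(r)}$ shapes. Fix one, and suppose that it has $t$ interior vertices, so that $t\le2r+1$.

Call a labelling of the edges by elements of $Q$ \emph{admissible} if $e$ is labelled $p$ and the product round each bounded face has norm at most $9\rho$ in $G_0$. We shall count admissible labellings in two ways.

For an upper bound, take a spanning tree, containing $e$ if $e$ is not a loop. It has exactly $t$ edges other than $e$, and these can be labelled in $|Q|^t$ ways. The edges outside the tree correspond to a spanning tree of the dual graph, which we root at the unbounded face. Work through the bounded faces from the leaves towards the root. When we reach a face, all its labels are known except that of the edge separating it from its parent, and this edge occurs just once on its boundary. By \eqref{local} there are at most $\e^{-O(1)}$ choices for the missing label. So there are at most $\e^{-O(r)}|Q|^t$ admissible labellings.

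For a lower bound, suppose that $p'$ has a diagram of this shape, with labels $p_f$. Choose any $g_v\in A_0$ for each interior vertex $v$, and put $g_v=1$ on the boundary. For each edge $f$, directed from $u$ to $v$, let $q_f$ be a point of $Q$ nearest to $g_u^{-1}p_fg_v$. That element is within $\rho$ of $W^4$, and hence within $2\rho$ of $q_f$. Before rounding, the product round a face is conjugate to the original product, so afterwards it has norm at most $\rho+8\rho$. The labels of $e$ and $e'$ are unchanged. Thus $(q_f)$ is admissible and determines $p'$.

Furthermore, $q_f$, $p_f$ and one of $g_u,g_v$ determine the other to within $2\rho$, and therefore exactly, because $A_0$ is 6000-separated. As the graph is connected, different choices of $(g_v)$ give different labellings. Each $p'$ therefore accounts for at least $|A_0|^t$ admissible labellings. So this shape serves for at most $\e^{-O(r)}(|Q|/|A_0|)^t\le\e^{-O(r)}$ elements $p'$, and we sum over shapes.
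\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $P$ consist of the generators of $G$ and their inverses, and let $a_x=\overline{s_x}$. Property (a) follows from Lemma \ref{bsg} and the bound on $|Q|$.

The cyclic reduction of a word of length at most 4 whose value in $G_0$ has norm at most $\rho$ is either empty or a relator, so such a word has norm at most 1 in $G$. Together with Lemma \ref{bsg}(ii), this gives (b). It also gives (c), since every element of $A_0^{-1}A_0$ is within $\rho$ of $P_0$.

Finally, a ball of radius $r$ that contains $\bar p$ lies in the ball of radius $2r$ about $\bar p$. So by Lemma \ref{count} it contains at most $\e^{-O(r)}$ generators. Since inversion is an isometry, the same is true for their inverses, which gives (d).
\end{proof}

We keep the notation of Proposition \ref{growth} for the rest of the paper. The first half of the main theorem is now immediate.

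\begin{proof}[Proof of Theorem \ref{main}(i)]
By (d), a greedy choice gives a $b$-separated subset of $A$ of size at least $K^{-b}|A|$. Let $S'$ be the corresponding subset of $S$. By (a), the triples of $H_0$ with columns in $S'$ have density at least $K^{-b-2}$, so they form at least $K^{-4b-8}n^4$ 4-cycles. By (b), we can apply Lemma \ref{onemap} with the metric $d/b$, with $u(x)=a_x$ and with $g=1$.
\end{proof}

\section{The grid picture}

In this section we construct the matrices described in the introduction. Put $m=|A|$ and fix an integer $j\ge2$. For a matrix $T$ we write $\|T\|_{\op}$ for the operator norm, and
\[\|T\|_{\HS}=(\tr\,T^*T)^{1/2},\qquad\|T\|_2=m^{-1/2}\|T\|_{\HS}.\]
Note that we normalize by $m$, and not by the size of the matrix. Two matrices are \emph{orthogonal} if $\tr\,T^*T'=0$.

\begin{proposition}\label{matrices}
There exist a number $M$ with $K\le M\le K^{O(j^2)}$ and real square matrices $T_h$ $(h\in G)$, all of the same size and satisfying $T_h^*=T_{h^{-1}}$, with the following properties.
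\begin{enumerate}
\item[\rm(i)] If $a\in A$, then $\|T_a\|_{\op}\le M$, $\|T_a\|_2\le M$ and $\|T_aT_a^*\|_2\ge1/M$.
\item[\rm(ii)] If $a\in A$, then $T_a$ is orthogonal to $T_{a'}$ for all but at most $M$ elements $a'\in A$.
\item[\rm(iii)] If $t\in\{2,4\}$ and $0<\theta\le1/2$, then the set
\[\mathcal T_t=\{T_{h_1}\cdots T_{h_t}:\|h_1\cdots h_t\|\le1\}\]
can be partitioned into at most $\exp(M\theta^{-3/(j-1)})$ classes of diameter at most $\theta$ in the norm $\|\cdot\|_2$.
\end{enumerate}
\end{proposition}

\subsection{Fillings}

Consider the grid with vertex set $\{0,\dots,L\}\times\{0,\dots,j\}$, with its edges directed rightwards and upwards.

\begin{definition}
A \emph{filling} of $w=(w_1,\dots,w_L)\in G^L$ is a labelling of the edges of the grid that obeys the following rules. The bottom side reads $w_1,\dots,w_L$, every edge of the top side is labelled 1, and all other labels belong to $P$. Each square satisfies $d(he',eh')\le4$, where $h,h'$ are its lower and upper labels and $e,e'$ are its left and right labels.

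We write $F_w$ for the matrix, indexed by $P^j\times P^j$, whose entries count the fillings of $w$ with given left and right sides, each read upwards.
\end{definition}

Cutting along a vertical line shows that $F_{ww'}=F_wF_{w'}$. Reflecting a grid of width 1 and inverting its horizontal labels shows that $F_{(h)}^*=F_{(h^{-1})}$. We define
\[\Lambda_h=m^{-(j-1)}F_{(h)},\qquad T_h=\Lambda_1^j\Lambda_h\Lambda_1^j,\]
where the subscript 1 is the identity of $G$. Then $T_h^*=T_{h^{-1}}$, and
\begin{equation}\label{product}
T_{h_1}\cdots T_{h_t}=m^{-(j-1)L}F_w,
\end{equation}
where $L=t(2j+1)$ and $w$ is obtained from $(h_1,\dots,h_t)$ by putting $j$ copies of the identity on each side of each $h_i$.

We shall use three simple observations repeatedly.
\begin{enumerate}
\item[(F1)] Three labels of a square leave at most $K^4$ choices in $P$ for the fourth.
\item[(F2)] In a filling, the product round a rectangle made of $s$ squares has norm at most $4s$.
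\item[(F3)] For fixed signs and $r\ge1$, at most $K^{r+l}m^{l-1}$ sequences in $P^l$ have $p_1^{\pm1}\cdots p_l^{\pm1}$ in a given ball of radius $r$.
\end{enumerate}
The first and third follow from (a) and (d). For the second, move a path across the rectangle one square at a time.

\begin{proof}[Proof of Proposition \ref{matrices}(i) and (ii)]
By (F1), the entries of $F_{(h)}$ are at most $K^{O(j)}$. By (F2) and (F3), each row and column has at most $K^{O(j)}m^{j-1}$ non-zero entries. So the row and column sums of $\Lambda_h$ are at most $K^{O(j)}$, which gives $\|\Lambda_h\|_{\op}\le K^{O(j)}$. There are at most $(Km)^j$ rows and the entries of $\Lambda_h$ are at most $K^{O(j)}m^{-(j-1)}$, so we also have $\|\Lambda_h\|_{\HS}^2\le K^{O(j)}m$. Therefore
\begin{equation}\label{upper}
\|T_h\|_{\op},\ \|T_h\|_2\le K^{O(j^2)}\qquad(h\in G).
\end{equation}

For the lower bound, apply \eqref{product} with $(h_1,h_2)=(a,a^{-1})$. We construct fillings of $w$ by assigning an element $g_v$ to each vertex $v$. The bottom vertex $(s,0)$ receives $w_1\cdots w_s$, which is 1 or $a$. The top vertices all receive the same element of $A$, and the other vertices receive arbitrary elements of $A$. There are $m^\nu$ assignments, where $\nu=(L+1)(j-1)+1$.

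Label each edge $uv$ that is not on the top or bottom side by a point of $P$ within distance 1 of $g_u^{-1}g_v$. This is possible by (c) and the inclusion $A\subset P$. The result is a filling. Working upwards from the bottom side and using (d), we see that each filling arises from at most $K^\nu$ assignments. So the entries of $T_aT_a^*$ add up to at least
\[m^{-(j-1)L}(m/K)^\nu\ge K^{-O(j^2)}m^j.\]
By (F2) and (F3), at most $K^{O(j^2)}m^{2j-1}$ of the entries are non-zero. The Cauchy--Schwarz inequality now gives $\|T_aT_a^*\|_{\HS}^2\ge K^{-O(j^2)}m$, which proves (i).

If $T_a$ and $T_{a'}$ have a non-zero entry in the same position, then (F2) gives $d(a,a')\le8j(2j+1)$. So (ii) follows from (d).
\end{proof}

\subsection{Cutting along nested arches}

\begin{proof}[Proof of Proposition \ref{matrices}(iii)]
Suppose that $\|h_1\cdots h_t\|\le1$, and let $w$ and $L$ be as in \eqref{product}. For $1\le i\le j$, let $R_i$ be the rectangle
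\[\{j-i,\dots,L-j+i\}\times\{0,\dots,i\}.\]
Its \emph{arch} $\ell_i$ is the path that goes up its left side, along its top and down its right side (see Figure \ref{arches}). Thus $R_j$ is the whole grid, and the product along the bottom of each $R_i$ is $h_1\cdots h_t$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[gray!50] (0,0) grid (14,3);
\draw[very thick] (2,0)--(2,1)--(12,1)--(12,0);
\draw[very thick] (1,0)--(1,2)--(13,2)--(13,0);
\draw[very thick] (0,0)--(0,3)--(14,3)--(14,0);
\draw[line width=2.5pt] (3,0)--(4,0) node[midway,below] {$h_1$};
\draw[line width=2.5pt] (10,0)--(11,0) node[midway,below] {$h_2$};
\node at (7.5,1.35) {$\ell_1$};
\node at (7.5,2.35) {$\ell_2$};
\node at (7.5,3.35) {$\ell_3$};
\end{tikzpicture}
\caption{The arches when $j=3$ and $t=2$. The unmarked bottom edges are labelled by the identity.}\label{arches}
\end{figure}

Let $\Omega_i$ be the set of labellings of $\ell_i$ by elements of $P$ (or by 1 on the top side, when $i=j$) for which the product along the arch has norm at most $4jL+1$. This set does not depend on $w$. For $i<j$, let $\nu_i$ be the number of vertices of $\ell_i$ that are not on the bottom side, so that $\ell_i$ has $\nu_i+1$ edges. By (F3),
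\[|\Omega_i|\le K^{O(j^2)}m^{\nu_i}\quad(i<j),\qquad|\Omega_j|\le K^{O(j^2)}m^{2j-1}.\]
Every interior vertex of the grid lies on exactly one of $\ell_1,\dots,\ell_{j-1}$, so
\[\nu_1+\dots+\nu_{j-1}=(j-1)(L-1).\]

Let $v_i\in\mathbb R^{\Omega_i}$ count the labellings of $R_i$ that obey the rules for a filling of $w$ and have given labels on $\ell_i$. By (F2), every such labelling has its arch in $\Omega_i$. In particular, $v_j$ is $F_w$ with some zero entries omitted.

The region between $\ell_i$ and $\ell_{i+1}$ is a strip of $O(j)$ squares. Its two end edges lie on the bottom side, and are labelled 1 whatever the $h_l$ are. Hence
\[v_{i+1}=B_iv_i,\]
where the $\Omega_{i+1}\times\Omega_i$ matrix $B_i$ counts the labellings of this strip with the two arches prescribed. The important point is that $B_i$ does not depend on $h_1,\dots,h_t$.

Moving along the strip one square at a time and using (F1), we find that the entries of $B_i$ are at most $K^{O(j)}$. The same is true of the entries of $v_1$. Therefore
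\begin{align*}
\|v_1\|_{\ell^2}\prod_{i=1}^{j-1}\|B_i\|_{\HS}
&\le K^{O(j^2)}|\Omega_1|\cdots|\Omega_{j-1}|\,|\Omega_j|^{1/2}\\
&\le K^{O(j^3)}m^{(j-1)(L-1)+j-1/2}=K^{O(j^3)}m^{(j-1)L+1/2}.
\end{align*}
This power of $m$ is exactly cancelled by the normalizations in \eqref{product} and in $\|\cdot\|_2$.

Let $q$ be a positive integer. By the singular value decomposition, $B_i=B_i'+B_i''$, where $B_i'$ has rank at most $q$ and $\|B_i''\|_{\op}\le q^{-1/2}\|B_i\|_{\HS}$. The matrix
\[B_{j-1}\cdots B_1-B_{j-1}''\cdots B_1''=\sum_{i=1}^{j-1}B_{j-1}\cdots B_{i+1}B_i'B_{i-1}''\cdots B_1''\]
has rank at most $jq$. Let $V$ be its image, regarded as a space of $P^j\times P^j$ matrices. The estimate above shows that, in the norm $\|\cdot\|_2$, every element of $\mathcal T_t$ is within
\[K^{O(j^3)}q^{-(j-1)/2}\]
of $V$. We can make this at most $\theta/4$ with some $q\le K^{O(j^2)}\theta^{-2/(j-1)}$.

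By \eqref{upper}, the orthogonal projections onto $V$ of the elements of $\mathcal T_t$ have norm at most $K^{O(j^2)}$. By the usual volume argument, they can be covered by $(K^{O(j^2)}/\theta)^{jq}$ balls of radius $\theta/4$. Two elements whose projections lie in the same ball are within $\theta$ of each other. Since $\log(1/\theta)\le(j-1)\theta^{-1/(j-1)}$, the logarithm of the number of balls is at most $K^{O(j^2)}\theta^{-3/(j-1)}$, as required.
\end{proof}

\section{Obtaining the unitary model}

It remains to turn the matrices $T_a$ into unitary ones. This is a matter of linear algebra. Given a quadruple $\mathbf a=(a_1,a_2,a_3,a_4)$, write $T_{\mathbf a}=T_{a_1}T_{a_2}^*T_{a_3}T_{a_4}^*$, and similarly for other families of matrices.

\begin{lemma}\label{unitary}
There is an absolute constant $C_1\ge1$ with the following property. Let $M\ge2$ and $0<\theta\le M^{-C_1}$. Let $(T_a)_{a\in B}$ be a non-empty finite family of pairwise orthogonal square matrices that satisfy the inequalities of Proposition \ref{matrices}(i). Suppose that
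\[\|T_aT_a^*-T_{a'}T_{a'}^*\|_2\le\theta\quad\text{and}\quad\|T_a^*T_a-T_{a'}^*T_{a'}\|_2\le\theta\]
for all $a,a'\in B$. Then there are a set $B'\subset B$ with $|B'|\ge M^{-C_1}|B|$, an integer $N$, and a 1-separated map $a\mapsto U_a$ from $B'$ to $\U(N)$, such that for all $\mathbf a,\mathbf a'\in(B')^4$,
\[\|T_{\mathbf a}-T_{\mathbf a'}\|_2\le\theta\quad\Longrightarrow\quad d(U_{\mathbf a},U_{\mathbf a'})\le M^{C_1}\theta^{1/2}.\]
\end{lemma}

\begin{proof}
Fix $a_0\in B$ and let $D=T_{a_0}T_{a_0}^*$. Multiplying all the $T_a$ on the right by one unitary matrix affects neither the hypotheses nor the products $T_{\mathbf a}$. So we may assume that $T_{a_0}=D^{1/2}$. Then $T_aT_a^*$ and $T_a^*T_a$ are both within $\theta$ of $D$, and the commutator
\[[D,T_a]=(D-T_aT_a^*)T_a+T_a(T_a^*T_a-D)\]
satisfies $\|[D,T_a]\|_2\le2M\theta$.

Work in an orthonormal basis in which $D$ is diagonal, with eigenvalues $\mu_i$. For any function $f$,
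\begin{equation}\label{comm}
\|[f(D),T_a]\|_2^2=m^{-1}\sum_{i,l}|f(\mu_i)-f(\mu_l)|^2|T_a(i,l)|^2.
\end{equation}
We choose a spectral projection by an averaging trick of Connes \cite{Connes}. Let $\Pi_\lambda$ be the projection onto the eigenvectors with $\mu_i>\lambda$. By \eqref{comm} and Cauchy--Schwarz,
\[\int_0^\infty\|[\Pi_\lambda,T_a]\|_2^2\,d\lambda=m^{-1}\sum_{i,l}|\mu_i-\mu_l||T_a(i,l)|^2\le\|[D,T_a]\|_2\|T_a\|_2\le2M^2\theta.\]
So there is some $\lambda\in[M^{-4}/4,M^{-4}/2]$ such that $\Pi=\Pi_\lambda$ satisfies $\|[\Pi,T_a]\|_2^2\le16M^6\theta$ for at least half of all $a\in B$. Discard the other elements of $B$.

Let $N$ be the rank of $\Pi$. We have $\mu_i\le M^2$, $\sum\mu_i\le M^2m$ and $\sum\mu_i^2\ge M^{-2}m$. The eigenvalues that are at most $\lambda$ contribute at most $M^{-2}m/2$ to the last sum, so
\begin{equation}\label{rank}
N\ge m/(2M^6).
\end{equation}

Write $R\approx R'$ to mean that $\|R-R'\|_2\le M^{O(1)}\theta^{1/2}$, where the implied constant does not depend on $C_1$. This relation is preserved by taking adjoints and by multiplying by matrices of operator norm $M^{O(1)}$. Let $f(\mu)=\max(\mu,\lambda)^{-1/2}$ and $J=\Pi f(D)$. Then $J$ is self-adjoint, $\|J\|_{\op}\le2M^2$ and $JDJ=\Pi$. The function $f$ has Lipschitz constant at most $\lambda^{-3/2}$, so \eqref{comm} gives $f(D)T_a\approx T_af(D)$. Hence $JT_a\approx T_aJ$ and $JT_a^*\approx T_a^*J$.

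Let $V_a=JT_a\Pi$. Then $V_a\approx JT_a$, so $V_aV_a^*\approx JDJ=\Pi$. Regard $V_a$ as an operator on the range of $\Pi$, and let $U_a\in\U(N)$ be a unitary factor in its polar decomposition, extended by zero on the kernel of $\Pi$. Since $|\sigma-1|\le|\sigma^2-1|$ for $\sigma\ge0$, we have $\|U_a-V_a\|_2\le\|V_aV_a^*-\Pi\|_2$. Therefore $U_a\approx JT_a$. Moving each $J$ to the left, we obtain
\[U_{\mathbf a}\approx JT_{a_1}T_{a_2}^*J^2T_{a_3}T_{a_4}^*J\approx J^4T_{\mathbf a}.\]
Thus $\|T_{\mathbf a}-T_{\mathbf a'}\|_2\le\theta$ implies that $U_{\mathbf a}\approx U_{\mathbf a'}$. By \eqref{rank}, $d(U,U')\le2M^3\|U-U'\|_2$ for $U,U'\in\U(N)$, so the required implication holds if $C_1$ is large enough.

Finally, we arrange separation. If $d(U_a,U_{a'})<1$, then $\mathrm{Re}\,\tr\,U_a^*U_{a'}>N/2$. Also,
\[|\tr\,U_a^*(U_{a'}-JT_{a'})|\le(Nm)^{1/2}M^{O(1)}\theta^{1/2}\le N/4\]
if $C_1$ is large enough, again by \eqref{rank}. So $|\tr\,(JU_a)^*T_{a'}|\ge N/4$. But the $T_{a'}$ are orthogonal, so Bessel's inequality gives
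\[\sum_{a'}|\tr\,(JU_a)^*T_{a'}|^2\le M^2m\|JU_a\|_{\HS}^2\le4M^6mN.\]
For each $a$ there are therefore at most $64M^6m/N\le128M^{12}$ such $a'$, and a greedy choice gives $B'$.
\end{proof}

We are now ready to complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Apply Proposition \ref{matrices} with $j=6k+1$ and $\theta=M^{-2C_1}b^{-2}$. Each of $\mathcal T_2$ and $\mathcal T_4$ is partitioned into classes of diameter at most $\theta$, and the number of classes is at most
\[E=\exp(M\theta^{-1/(2k)})\le\exp(K^{O(k^2)}b^{1/k}).\]
Note that $E\ge M\ge K$.

By Proposition \ref{matrices}(ii), there is a subset of $A$ of size at least $|A|/M$ on which the $T_a$ are pairwise orthogonal. The matrices $T_aT_a^*$ and $T_a^*T_a$ belong to $\mathcal T_2$. So there is a further subset $B$, of size at least $|A|/(ME^2)$, on which the class of each of these two matrices is constant. Lemma \ref{unitary} now gives a set $B'\subset B$ of size at least $E^{-O(1)}n$ and a 1-separated map $a\mapsto U_a$ on $B'$.

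Let $S'=\{x\in S:a_x\in B'\}$. By (a), the triples of $H_0$ with columns in $S'$ have density at least $E^{-O(1)}$, so they form at least $E^{-O(1)}n^4$ 4-cycles. For each of these, let $\mathbf a=(a_{x_1},\dots,a_{x_4})$. By (b), $T_{\mathbf a}$ belongs to $\mathcal T_4$. For a proportion at least $1/E$ of the 4-cycles it lies in one particular class. Let $g$ be the value of $U_{\mathbf a}$ for one of these. Then all of them satisfy
\[d(U_{\mathbf a},g)\le M^{C_1}\theta^{1/2}=1/b.\]
By Lemma \ref{onemap}, with $u(x)=U_{a_x}$, there is a subset of $H$ of density at least $E^{-O(1)}$ with a $b$-model in a unitary group. Since $K\le\e^{-O(1)}$, this is the required bound.
\end{proof}

\section{Concluding remarks}

Suppose that a partial Latin square has a $b$-model. Then no van Kampen diagram of area less than $b$ for its relations $xy=z$ can identify two distinct columns, rows or labels, since each face contributes at most $1/b$ to the distance between their images. So Theorem \ref{main} gives the same improvement to the combinatorial form of the theorem of Gowers and Long, in which one passes to a dense subset with no such diagrams.

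We have not determined the correct dependence on $b$. It is natural to ask whether, for fixed $\e$, the density can be taken to be polynomial in $1/b$. The argument here does not reach this, because a grid of height $j$ costs a factor $K^{O(j^2)}$ in the entropy estimate, which limits the number of arches that can usefully be used. We also do not know whether the two parts of Theorem \ref{main} can be combined to give density $\e^{b^{o(1)}}$, or whether a unitary model can be obtained with polynomial dependence on $\e$.

\end{document}
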